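# A Short Construction of the Phase Invariant of Parametrized Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his 2023 thesis, Spiegel attached a class in $\check H^2(X;\mathrm U(1))\cong\check H^3(X;\mathbb Z)$ to a locally split family of pure states of a spin chain, parametrized by a space $X$. We give a short proof of his theorem in its full generality. The analytic input consists of Schur's lemma, uniqueness of the GNS representation, and the Kaplansky density theorem. One comparison lemma produces the projective unitary cocycle, proves that it is continuous, and shows that its class is independent of every choice, including the position of the cut. In a separate final section we also shorten the proofs of the continuous Kadison transitivity theorem and of the simple connectivity of the pure state space of a UHF algebra.

## 1. Introduction

A continuous family of pure states of a single spin need not admit a continuous choice of state vector. The obstruction is the Chern class that underlies Berry's phase. For an infinite chain there is a similar phenomenon one degree higher. A split pure state determines an irreducible representation of the right half of the chain up to equivalence, and in a family of states it may be impossible to choose these representations continuously. This paper concerns the cohomology class that measures the failure.

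### 1.1 Motivation and Earlier Work

Ogata [Oga20] used half-chain representations to define indices of symmetry protected phases. Ogata, Tachikawa, and Tasaki [OTT21] determined how such indices change when the cut is moved. Following Ogata's approach, Spiegel [Spi23, Ch. 4] constructed an invariant of parametrized families. This is the main physical result of his thesis, and both the cocycle and the theorem below are his.

Degree three classes have also been obtained in other settings. Artymowicz, Kapustin, and Sopenko [AKS23] treat smooth invertible families, while Ohyama and Ryu [OR23] and Qi et al. [QSW+23] treat matrix product states. Kubota [Kub25] constructs an $\Omega$-spectrum from smooth families of invertible Hamiltonians. Those works have different hypotheses, and the only earlier proof we know of the theorem below is the one in [Spi23].

That proof passes from the given state to states of the half chain, then to rays, and then to projective unitaries. These steps use:

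- the theory of superselection sectors and the formula for transition probabilities;
- a theorem on equivalence of product states, proved with infinite-dimensional partial traces;
- Kadison transitivity with norm bounds;
- Simms's description of the topology of the projective unitary group.

Independence of the automorphisms, the cover, the reference state, and the cut is then proved by successive arguments. The last also needs Powers's homogeneity theorem and a criterion for quasi-equivalence of states.

We need none of these results. Two splittings of the same state are two realizations of its GNS representation, so a unitary intertwines them. A nonzero slice of that unitary intertwines the right halves, and by Schur's lemma the slice is a multiple of a unitary. Each step is a formula that depends continuously on the parameter.

Slicing is the familiar way to compare multiples of irreducible representations. The use of a rank-one projection to remove a phase ambiguity in Lemma 3.1 is a standard device of Dixmier–Douady theory [DD63]. Our contribution is to arrange these devices so that they give the whole theorem.

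### 1.2 Outline and Main Result

Let $\mathfrak A=\bigotimes_{v\in\mathbb Z}M_{n_v}(\mathbb C)$, let $X$ be a topological space, and let $\omega:X\to\mathscr P(\mathfrak A)$ be a weak\*-continuous family of pure states. By *splitting data* for $\omega$ we mean:

- a cut $v_0\in\mathbb Z$, with half-chain algebras $\mathfrak A_L=\bigotimes_{v\le v_0}M_{n_v}(\mathbb C)$ and $\mathfrak A_R=\bigotimes_{v>v_0}M_{n_v}(\mathbb C)$;
- pure states $\omega_L,\omega_R$ of these algebras, with GNS representations $(\mathcal H_L,\pi_L,\Omega_L)$ and $(\mathcal H_R,\pi_R,\Omega_R)$;
- an open cover $(O_i)_{i\in I}$ of $X$;
- strongly (that is, point-norm) continuous maps $\alpha_i:O_i\to\operatorname{Aut}(\mathfrak A_L)$ and $\beta_i:O_i\to\operatorname{Aut}(\mathfrak A_R)$;
- norm-continuous maps $\eta_i:O_i\to\operatorname{Inn}(\mathfrak A)$.

These are required to satisfy
$$
\omega_x=(\omega_L\otimes\omega_R)\circ(\alpha_{i,x}\otimes\beta_{i,x})\circ\eta_{i,x}\qquad(x\in O_i).\tag{1.1}
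$$
The group $\mathrm{PU}(\mathcal H)$ carries the quotient of the strong operator topology.

**Main Theorem** ([Spi23, §1.2 and §4.1]). *Let splitting data for $\omega$ be given.*

*(a) For all $i,j\in I$ there is a unique map $\mathbb U_{ij}:O_i\cap O_j\to\mathrm{PU}(\mathcal H_R)$ such that*
$$
\mathbb U_{ij,x}\,\pi_R(a)\,\mathbb U_{ij,x}^{-1}=\pi_R\big(\beta_{i,x}\beta_{j,x}^{-1}(a)\big)\qquad(a\in\mathfrak A_R).\tag{1.2}
$$
*These maps are continuous and form a Čech 1-cocycle.*

*(b) If $X$ is paracompact Hausdorff, the image of $[\mathbb U]$ under the connecting map $\delta:\check H^1(X;\mathrm{PU}(\mathcal H_R))\to\check H^2(X;\mathrm U(1))$ depends only on $\omega$.*

*Both statements also hold when $\mathfrak A$ is the minimal or maximal tensor product of any two fixed unital $C^*$-algebras $\mathfrak A_L$ and $\mathfrak A_R$.*

Section 2 lists the textbook facts we use, and Section 3 contains the entire proof. Section 4 is independent of these. It reproves two other principal results of [Spi23].

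## 2. Mathematical Background

Inner products are linear in the second variable, and irreducible representations are nonzero. We say that $T$ *intertwines* $\pi$ with $\pi'$ if $T\pi(a)=\pi'(a)T$ for all $a$. A family $\pi_x$ of representations on a fixed Hilbert space is *continuous* if $x\mapsto\pi_x(a)$ is norm-continuous for each $a$.

### 2.1 Representations

The following facts can be found in [Mur90, Chs. 4–5].

**Schur's lemma.** A representation is irreducible exactly when its commutant consists of scalars. Consequently, a nonzero intertwiner of irreducible representations is a positive multiple of a unitary, and unitary intertwiners between them are unique up to a phase.

**GNS uniqueness.** If cyclic unit vectors $\xi,\xi'$ for $\pi,\pi'$ represent the same state, then $\pi(a)\xi\mapsto\pi'(a)\xi'$ extends to a unitary intertwiner.

**Kaplansky density.** If $\pi$ is irreducible on $\mathcal H$, then $\{\pi(a):\|a\|\le1\}$ is strongly dense in the closed unit ball of $\mathcal B(\mathcal H)$.

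If $\lambda$ and $\rho$ are irreducible representations of $\mathfrak A_L$ and $\mathfrak A_R$, then $\lambda\otimes\rho$ is irreducible. Indeed, by density its commutant commutes with all operators $S\otimes1$ and $1\otimes T$, hence with all rank-one operators. A tensor product of continuous families is continuous, as one sees by approximating with sums of elementary tensors.

### 2.2 Čech Cohomology

Restricting a cocycle to a subcover does not change its class in $\check H^1(X;G)$, since a subcover is a refinement.

For paracompact Hausdorff $X$, the map $\delta$ in the theorem is defined as follows [Bry93, §4.1]. After refining the cover, lift $\mathbb U_{ij}$ to strongly continuous unitaries $U_{ij}$. Then $U_{ij}U_{jk}=c_{ijk}U_{ik}$ for continuous phases $c_{ijk}$, and $\delta[\mathbb U]=[c]$. For a separable infinite-dimensional Hilbert space, $\delta$ is a bijection [DD63], though our proof does not use this.

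If $Z:\mathbb C^n\otimes\mathcal H\to\mathcal H'$ is a fixed unitary, the lifts $Z(1\otimes U_{ij})Z^*$ have the same phases $c_{ijk}$. Thus
$$
\delta[Z(1\otimes\mathbb U)Z^*]=\delta[\mathbb U].\tag{2.1}
$$

## 3. The Phase Invariant

Given splitting data, define continuous families of irreducible representations over $O_i$ by
$$
\lambda_{i,x}=\pi_L\circ\alpha_{i,x},\qquad\rho_{i,x}=\pi_R\circ\beta_{i,x},\qquad\Pi_{i,x}=\lambda_{i,x}\otimes\rho_{i,x}.
$$
We drop the index $i$ when it is fixed.

### 3.1 Obtaining Vectors from Inner Automorphisms

We first absorb the inner automorphisms into the state vector.

**Lemma 3.1.** *Near each point of $O_i$ there is a continuous family of unit vectors $\xi_x\in\mathcal H_L\otimes\mathcal H_R$ with $\omega_x=\langle\xi_x,\Pi_x(\,\cdot\,)\xi_x\rangle$.*

*Proof.* Choose unitaries $u_x\in\mathfrak A$ with $\eta_x(a)=u_x^*au_x$, without any continuity requirement. Let $P$ be the projection onto the line through $\Omega=\Omega_L\otimes\Omega_R$. By (1.1), the vector $\Pi_x(u_x)\Omega$ represents $\omega_x$. Hence so does every unit vector in the range of the rank-one projection
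$$
P_x=\Pi_x(u_x)P\,\Pi_x(u_x)^*.
$$
For $x,y\in O_i$ and $T=\Pi_x(a)$ with $\|a\|\le1$, we have
$$
\big\|\Pi_x(u_x)T\,\Pi_x(u_x)^*-\Pi_x(u_y)T\,\Pi_x(u_y)^*\big\|\le\|\eta_x^{-1}-\eta_y^{-1}\|=\|\eta_x-\eta_y\|.
$$
This bound passes to strong limits in $T$, so by Kaplansky density it holds for $T=P$. Therefore
$$
\|P_x-P_y\|\le\|\eta_x-\eta_y\|+2\|\Pi_x(u_y)-\Pi_y(u_y)\|.
$$
For fixed $y$, the right side tends to zero as $x\to y$. Thus $P_x$ is norm-continuous. Near a given point $y$, put $\xi_x=P_x\zeta/\|P_x\zeta\|$, where $\zeta$ is a unit vector in the range of $P_y$. ∎

### 3.2 Comparison of Half-Chain Representations

Take a second set of splitting data for $\omega$, marked with primes and possibly equal to the first. By symmetry we may assume $v_0'\le v_0$. The sites between the two cuts form a matrix algebra $M_n(\mathbb C)$, so
$$
\mathfrak A_L=\mathfrak A_L'\otimes M_n(\mathbb C),\qquad\mathfrak A_R'=M_n(\mathbb C)\otimes\mathfrak A_R.
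$$
We have $n=1$ when the cuts agree, and also in the case of two fixed unital $C^*$-algebras. Write $\mathrm{id}$ for the representation of $M_n(\mathbb C)$ on $\mathbb C^n$.

**Lemma 3.2.** *Near each point of $O_i\cap O'_k$ there is a strongly continuous family of unitaries $V_x:\mathbb C^n\otimes\mathcal H_R\to\mathcal H_R'$ intertwining $\mathrm{id}\otimes\rho_{i,x}$ with $\rho'_{k,x}$.*

*Proof.* Near the given point $x_0$, choose $\xi_x$ and $\xi_x'$ as in Lemma 3.1. By GNS uniqueness, the formula
$$
W_x\Pi_x(a)\xi_x=\Pi'_x(a)\xi'_x\qquad(a\in\mathfrak A)
$$
defines a unitary intertwining $\Pi_x$ with $\Pi_x'$. For fixed $y$ and $a$,
$$
\|(W_x-W_y)\Pi_y(a)\xi_y\|\le\|\Pi_y(a)\xi_y-\Pi_x(a)\xi_x\|+\|\Pi'_x(a)\xi'_x-\Pi'_y(a)\xi'_y\|,
$$
which tends to zero as $x\to y$. The vectors $\Pi_y(a)\xi_y$ are dense, so $W_x$ is strongly continuous.

We now slice $W_x$. Let $e_l$ and $E_{lm}$ be the standard basis of $\mathbb C^n$ and the matrix units of $M_n(\mathbb C)\subset\mathfrak A_L$. For $f\in\mathcal H_L$ and $f'\in\mathcal H_L'$, define
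$$
\begin{aligned}
S_x&:\mathbb C^n\otimes\mathcal H_R\to\mathcal H_L\otimes\mathcal H_R,&S_x(e_l\otimes\zeta)&=\lambda_x(E_{l1})f\otimes\zeta,\\
R&:\mathcal H'_L\otimes\mathcal H'_R\to\mathcal H'_R,&R(g\otimes\zeta)&=\langle f',g\rangle\zeta.
\end{aligned}
$$
Then $S_x$ intertwines $\mathrm{id}\otimes\rho_x$ with $\Pi_x|_{\mathfrak A_R'}$, and $R$ intertwines $\Pi'_x|_{\mathfrak A_R'}$ with $\rho_x'$. Hence
$$
T_x=RW_xS_x
$$
is a strongly continuous family intertwining the irreducible representations $\mathrm{id}\otimes\rho_x$ and $\rho_x'$.

Since $\lambda_{x_0}$ is unital, it is faithful on $M_n(\mathbb C)$, so we can choose $f$ with $S_{x_0}\ne0$. As $f'$ varies, the maps $R$ have no common nonzero null vector, so we can then choose $f'$ with $T_{x_0}\ne0$.

Fix a unit vector $\theta\in\mathbb C^n\otimes\mathcal H_R$. By Schur's lemma, each $T_x$ is zero or a multiple of a unitary, so $\|T_x\|=\|T_x\theta\|$. This function is continuous and is nonzero at $x_0$. Near $x_0$, take $V_x=T_x/\|T_x\theta\|$. ∎

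### 3.3 The Cocycle and Its Independence of Choices

*Proof of the Main Theorem.* (a) Replacing $a$ by $\beta_{j,x}(a)$ shows that (1.2) says exactly that a representative of $\mathbb U_{ij,x}$ intertwines $\rho_{j,x}$ with $\rho_{i,x}$. Lemma 3.2, with the two sets of data equal, gives a strongly continuous family of such unitaries near each point of $O_i\cap O_j$. They are unique up to a phase. Hence $\mathbb U_{ij}$ exists, is unique, and is continuous. Both $\mathbb U_{ij}\mathbb U_{jk}$ and $\mathbb U_{ik}$ are represented by intertwiners of $\rho_k$ with $\rho_i$, so they are equal.

(b) Take two sets of data as in Section 3.2. We may assume $X\neq\varnothing$. By Lemma 3.2 there exists a unitary $Z:\mathbb C^n\otimes\mathcal H_R\to\mathcal H'_R$; fix any one. On the combined cover, indexed by $I\sqcup I'$, consider the irreducible representations of $\mathfrak A'_R$ on $\mathcal H'_R$ given by
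$$
Z(\mathrm{id}\otimes\rho_{i,x})Z^*\quad(x\in O_i),\qquad\rho'_{k,x}\quad(x\in O'_k).
$$
Any two of these families are locally intertwined by strongly continuous unitaries. Within each cover this was shown in (a). Between the covers, use $V_xZ^*$ from Lemma 3.2, or its inverse.

As in (a), the intertwiners define one $\mathrm{PU}(\mathcal H'_R)$-cocycle on the combined cover. Its restrictions to the two subcovers are $Z(1\otimes\mathbb U)Z^*$ and $\mathbb U'$. Consequently,
$$
[Z(1\otimes\mathbb U)Z^*]=[\mathbb U']\quad\text{in }\check H^1(X;\mathrm{PU}(\mathcal H'_R)).\tag{3.1}
$$
By (2.1), $\delta[\mathbb U]=\delta[\mathbb U']$.

The lattice was used only to compare different cuts. With $n=1$, the same proof therefore covers the minimal or maximal tensor product of two fixed unital $C^*$-algebras. ∎

**Remark 3.3.** Equation (3.1) holds for every topological space $X$, so it also gives the degree one independence statements of [Spi23, §4.1.3]. If the cut and $\omega_R$ are unchanged, we may take $Z=1$. If the two covers coincide, the entries of the combined cocycle on $O_i\cap O_i'$ form a 0-cochain that relates the two cocycles without any refinement.

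## 4. Two Further Theorems

### 4.1 Continuous Kadison Transitivity

Let $(\mathcal H,\pi)$ be an irreducible representation of an arbitrary $C^*$-algebra $\mathfrak A$. Identify $\mathcal H^n$ with the space of linear maps $\mathbb C^n\to\mathcal H$, and put
$$
Y=\{(\mathbf x,\mathbf y)\in\mathcal H^n\times\mathcal H^n:\mathbf x\text{ is injective}\}.
$$
Let $Y_{\rm sa}$ and $Y_{\rm u}$ be the subsets on which $\mathbf y=T\mathbf x$ for some self-adjoint, respectively unitary, $T\in\mathcal B(\mathcal H)$.

Kadison's theorem [Mur90, Thm. 5.2.2] says that $\pi(a)\mathbf x=\mathbf y$ has a solution $a\in\mathfrak A$ at each point of $Y$. The solution can be taken self-adjoint on $Y_{\rm sa}$, and unitary on $Y_{\rm u}$ if $\mathfrak A$ is unital.

**Theorem 4.1** ([SMQ+22], [Spi23, §5.2]). *The equation $\pi(a)\mathbf x=\mathbf y$ has continuous solutions $Y\to\mathfrak A$ and $Y_{\rm sa}\to\mathfrak A_{\rm sa}$. If $\mathfrak A$ is unital, it has a continuous unitary solution near each point of $Y_{\rm u}$.*

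The unitary case is the long part of the original proof. We reduce it to the self-adjoint case by a Cayley transform, which [Spi23] uses for the different purpose of constructing charts. Like the original proof, we use Michael's theorem [Mic56, Thm. 3.2″]: on a metric space, a lower semicontinuous family of nonempty closed convex subsets of a Banach space has a continuous selection. We need it only through the following lemma, which goes back to Bartle and Graves [BG52].

**Lemma 4.2.** *Let $L_t:E\to F$ be a norm-continuous family of bounded linear surjections of real Banach spaces, parametrized by a metric space. If $h_t\in F$ is continuous, then $L_te_t=h_t$ has a continuous solution.*

*Proof.* The solution sets are nonempty, closed, and convex. Fix $s$. By the open mapping theorem there is $C>0$ such that each $h$ has an $L_s$-preimage of norm at most $C\|h\|$. If $\|L_t-L_s\|\le1/(2C)$, this preimage solves $L_te=h$ with error at most $\|h\|/2$. Iteration gives an exact solution of norm at most $2C\|h\|$.

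Thus any solution $e$ at $s$ lies within $2C\|h_t-L_te\|$ of a solution at $t$, and this distance tends to zero as $t\to s$. This is lower semicontinuity, so Michael's theorem applies. ∎

*Proof of Theorem 4.1.* On $Y$, apply Lemma 4.2 to the surjections $a\mapsto\pi(a)\mathbf x$.

For the self-adjoint case put $\mathbf q=\mathbf x(\mathbf x^*\mathbf x)^{-1}$. A pair in $Y$ belongs to $Y_{\rm sa}$ exactly when the matrix $\mathbf x^*\mathbf y$ is Hermitian. Necessity is clear, and for sufficiency take $T=\mathbf y\mathbf q^*+\mathbf q\mathbf y^*-\mathbf q(\mathbf x^*\mathbf y)\mathbf q^*$. It follows that
$$
\mathfrak A_{\rm sa}\oplus M_n(\mathbb C)_{\rm sa}\to\mathcal H^n,\qquad(a,K)\mapsto\pi(a)\mathbf x+i\mathbf qK
$$
is surjective: to reach $\mathbf y$, take $K=\operatorname{Im}(\mathbf x^*\mathbf y)$ and apply Kadison's theorem to $(\mathbf x,\mathbf y-i\mathbf qK)$. Lemma 4.2 gives a continuous preimage $(a,K)$ of $\mathbf y$. Since $\mathbf x^*\mathbf y=\mathbf x^*\pi(a)\mathbf x+iK$, we have $K=0$ on $Y_{\rm sa}$.

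Finally, fix $(\mathbf x_0,\mathbf y_0)\in Y_{\rm u}$ and a unitary $v\in\mathfrak A$ with $\pi(v)\mathbf x_0=\mathbf y_0$. For nearby $(\mathbf x,\mathbf y)\in Y_{\rm u}$, put $\mathbf z=\pi(v)\mathbf x$. Then $\mathbf z+\mathbf y$ is close to $2\mathbf y_0$ and is therefore injective. Since $\mathbf z^*\mathbf z=\mathbf y^*\mathbf y$, the matrix
$$
(\mathbf z+\mathbf y)^*\,i(\mathbf z-\mathbf y)=i(\mathbf y^*\mathbf z-\mathbf z^*\mathbf y)
$$
is Hermitian. The self-adjoint case gives a continuous $a=a^*$ with $\pi(a)(\mathbf z+\mathbf y)=i(\mathbf z-\mathbf y)$. Equivalently, $\pi(1+ia)\mathbf z=\pi(1-ia)\mathbf y$. The required unitary is $(1-ia)^{-1}(1+ia)v$. ∎

### 4.2 The Pure State Space of a UHF Algebra

Write a UHF algebra as $\mathfrak A=\bigotimes_{m\ge1}M_{k_m}(\mathbb C)$ with $k_m\ge2$. Give $\mathscr P(\mathfrak A)$ the weak\* topology.

**Theorem 4.3.** *For every $d\ge0$, every continuous map $\omega:\mathbb S^d\to\mathscr P(\mathfrak A)$ is null-homotopic. In particular, $\mathscr P(\mathfrak A)$ is simply connected.*

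Simple connectivity was proved in [BHM+23] and [Spi23, §3.4]. Spiegel and Pflaum [SP24] treated all $d$, for a larger class of algebras, using selection theorems. We keep the site-by-site contraction from these works and replace its inductive step by a partition of unity argument, using the standard coloring of a barycentric subdivision.

Fix a rank-one projection $p_m$ at each site $m$.

**Lemma 4.4.** *For each $m$ and each continuous $\omega:\mathbb S^d\to\mathscr P(\mathfrak A)$, there is a continuous family $a_t\in\mathfrak A$, supported on sites $\ge m$, such that $p_ma_t=a_t$ and $|\omega_t(a_t)|^2<\omega_t(a_t^*a_t)$.*

*Proof.* Take a block of sites $m,\dots,N$ so large that the range of $p_m$ in its Hilbert space contains mutually orthogonal two-dimensional subspaces $F_0,\dots,F_d$.

Fix $t_0$, and let $\varrho$ be the density matrix of $\omega_{t_0}$ on this block. Choose a vector $g$ with $\langle g,\varrho g\rangle=d+2$, and unit vectors $h_c\in F_c$ orthogonal to $\varrho g$. The operators $b_c=|h_c\rangle\langle g|$ satisfy $\omega_{t_0}(b_c)=0$ and $\omega_{t_0}(b_c^*b_c)=d+2$. Hence, on a neighborhood of $t_0$,
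$$
|\omega_t(b_c)|<1,\qquad\omega_t(b_c^*b_c)>d+1\qquad(0\le c\le d).\tag{4.1}
$$

Triangulate $\mathbb S^d$ so finely that each open vertex star lies in one of these neighborhoods, and subdivide barycentrically. Color each new vertex $v$ by the dimension $c(v)$ of the simplex whose barycenter it is. Distinct vertices of a common simplex then have distinct colors.

For each $v$ we have an operator $b_v$ with range in $F_{c(v)}$ that satisfies the inequalities (4.1) on the open star of $v$. Put $a_t=\sum_vf_v(t)b_v$, where the $f_v$ are the barycentric coordinates. At most $d+1$ terms are nonzero, and their ranges are orthogonal. Therefore
$$
\omega_t(a_t^*a_t)=\sum_vf_v(t)^2\,\omega_t(b_v^*b_v)>(d+1)\sum_vf_v(t)^2\ge1>|\omega_t(a_t)|^2.\qquad∎
$$

*Proof of Theorem 4.3.* The strict inequality in Lemma 4.4 says that the GNS vector of $\omega_t$ and its image under $a_t$ are linearly independent. Thus $b=(1-s)1+sa_t$ does not annihilate that vector for any $s\in[0,1]$, and
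$$
(t,s)\longmapsto\frac{\omega_t(b^*\,\cdot\;b)}{\omega_t(b^*b)}
$$
is a homotopy through pure states. Its final states take the value $1$ on $p_m$. For $j<m$ it preserves the condition $\omega_t(p_j)=1$, because $b$ commutes with $p_j$.

Perform these homotopies successively for $m=1,2,\dots$, running the $m$th during $[1-2^{1-m},1-2^{-m}]$. From the end of the $m$th stage onward, all states take the value $1$ on $p_1\cdots p_m$. They therefore agree on the first $m$ sites with the pure product state $\omega_\infty$ determined by the $p_j$. Since local observables are dense, assigning the value $\omega_\infty$ at time $1$ gives a weak\*-continuous null-homotopy. ∎
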